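\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[all]{xy}
\usepackage[margin=3cm]{geometry}
\numberwithin{equation}{section}

\newcommand{\cC}{\mathcal C}
\newcommand{\cG}{\mathcal G}
\newcommand{\rC}{\mathrm C}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem*{ques}{Question}

\title{Dupliciality and cyclicity from one exchange identity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
This note simplifies the proofs of the central results of Slevin's thesis \emph{2-categories and cyclic homology}. It has two aims:
\begin{itemize}
\item To prove, in one short argument, that the two bar constructions of a comonad distributive law are duplicial, that the comparison maps between them are duplicial, and that the composites of these maps detect cyclicity.
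\item To characterise the categories with duplicial nerve by means of initial objects in their slices.
\end{itemize}
\end{abstract}

\maketitle

\section{Introduction}

This section describes the earlier proofs, explains what replaces them, and fixes notation.

\subsection{Background and aims}

A comonad $T$ and two coefficient functors $M,N$ determine a simplicial functor $\rC_T(N,M)$. B\"ohm and \c Stefan \cite{BS} found that it is duplicial, in the sense of Dwyer and Kan \cite{DK}, once $T$ distributes over a second comonad $S$ compatibly with $M$ and $N$. Kowalzig, Kr\"ahmer and Slevin \cite{KKS} added a second duplicial functor $\rC_S^*(N,M)$ and duplicial morphisms $R,L$ between the two. They showed that $LR=1$ exactly when the first functor is cyclic, and $RL=1$ exactly when the second is. Slevin's thesis \cite{Sl} is built around this construction. It designates no single main theorem, and we take its Theorems 4.3.6 and 4.3.10, which together make up the statement just described, to play that part.

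The proof in \cite[\S4.3]{Sl} has four separate pieces. Dupliciality is quoted from \cite[Theorem~1.10]{BS}, where the dual statement takes four string diagram computations. That $R$ respects faces takes two inductive lemmata, with analogues for degeneracies. A further diagram shows that $R$ respects the duplicial operator $t$. Finally, $LR=t^{n+1}$ is read off a grid of $n(n+1)/2$ squares. Garner, Lack and Slevin \cite{GLS} give another route to the first piece, through lax descent and codescent objects. The more recent papers \cite{BBK,BT} take the construction as given and study its coefficients. The first aim here is:
\begin{itemize}
\item To obtain all four pieces from a single calculation (Section~\ref{main}).
\end{itemize}

The idea is to pass from $T^{n+1}M$ to $S^{n+1}M$ one letter at a time, by a map $u$, and to stop after $k$ steps. An exchange identity shows that converting these $k$ letters back gives $t^k$. The case $k=n+1$ is the cyclicity criterion. The cases $k=0$ and $k=2$ account for the relations $d_0t=d_n$ and $s_0t=t^2s_n$. The exchange identity also shows that $R$ commutes with $t$. It remains only to know how $u$ passes a face or a degeneracy. This is worked out once, for both kinds of operator together, and serves for both $t$ and $R$.

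The thesis also proves, following \cite{GLS}, that the nerve of a category is duplicial precisely when the category receives a left adjoint from a groupoid \cite[Theorem~5.3.13]{Sl}. The proof builds an idempotent comonad out of $t$ and passes to its coalgebras. The second aim is:
\begin{itemize}
\item To show instead that both conditions say that every slice has an initial object (Section~\ref{nerves}).
\end{itemize}

\subsection{Conventions}

No result from the cited works is used in the proofs. Juxtaposition denotes composition of functors and whiskering, and $\circ$ denotes vertical composition. Whiskering on the right is suppressed, so $\alpha\colon F\Rightarrow G$ also stands for $\alpha X\colon FX\Rightarrow GX$. Naturality of $\alpha$ then reads $Gf\circ\alpha=\alpha\circ Ff$.

The symbol $\varphi$ stands for either the counit $\varepsilon$ or the comultiplication $\delta$ of a comonad. We put $r=0$ in the first case and $r=2$ in the second, so that $\varphi\colon T\Rightarrow T^r$. Correspondingly, $\varphi_i$ stands for the face $d_i$ or the degeneracy $s_i$ of a simplicial object. A formula containing $\varphi$ is asserted for both readings.

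In this notation, a \emph{duplicial object} is a simplicial object with an endomorphism $t$ in each degree such that, on the object of $n$-simplices,
\begin{equation}\label{dup}
 \varphi_{i+1}\circ t=t\circ\varphi_i\quad(0\le i<n),
 \qquad
 \varphi_0\circ t=t^r\circ\varphi_n .
\end{equation}
It is \emph{cyclic} if $t^{n+1}=1$ in every degree $n$.

\section{Distributive laws and duplicial functors}\label{main}

Sections~\ref{laws} and~\ref{bars} contain the definitions. Two lemmata are proved in Section~\ref{lemmata}, and the main theorem is deduced in Section~\ref{cyclicity}.

The constructions and the theorem are those of \cite{BS,KKS,Sl}. In particular, the maps $S^iu$ below are the $\rho_{i,n}$ of \cite[\S4.3.3]{Sl}. Treating $\varepsilon$ and $\delta$ together is in the spirit of \cite{GLS}, and Lemma~\ref{pass} is an analogue for $u$ of the description of $t$ by d\'ecalage in \cite[\S2.3]{GLS}. The contribution here is the reduction of the whole theorem to Lemmata~\ref{exchange} and~\ref{pass}.

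\subsection{Distributive laws and coefficients}\label{laws}

Let $T,S$ be comonads on a category $\mathcal B$, let $M\colon\mathcal Y\to\mathcal B$ and $N\colon\mathcal B\to\mathcal Z$ be functors, and let
\[
 \chi\colon TS\Rightarrow ST,\qquad
 \rho\colon TM\Rightarrow SM,\qquad
 \lambda\colon NS\Rightarrow NT
\]
be natural transformations. The iterates $\chi^k\colon TS^k\Rightarrow S^kT$ and $\bar\chi^k\colon T^kS\Rightarrow ST^k$ are identities for $k=0$, and
\[
 \chi^{k+1}=S\chi^k\circ\chi,\qquad \bar\chi^{k+1}=\chi\circ T\bar\chi^k .
\]
For $n\ge0$, put
\[
 u=\bar\chi^n\circ T^n\rho\colon T^{n+1}M\Rightarrow ST^nM,
 \qquad
 w_n=N\chi^n\circ\lambda\colon NS^{n+1}\Rightarrow NS^nT .
\]
The map $u$ needs no index, since its domain determines $n$. By definition,
\begin{equation}\label{rec}
 u=\rho\quad(n=0),\qquad u=\chi\circ Tu\quad(n>0).
\end{equation}
For $k,m\ge0$, form the $k$-fold composites
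\begin{align*}
 u^k&=S^{k-1}u\circ\dots\circ Su\circ u\colon T^{k+m}M\Rightarrow S^kT^mM,\\
 \lambda^k&=w_0\circ w_1\circ\dots\circ w_{k-1}\colon NS^k\Rightarrow NT^k,
\end{align*}
which are identities for $k=0$. Note that $u^{j+k}=S^ku^j\circ u^k$. When $m=0$ we also write $\rho^k\colon T^kM\Rightarrow S^kM$ for $u^k$.

\begin{defn}
The transformation $\chi$ is a \emph{distributive law} if it satisfies \eqref{D1} and \eqref{D2}. The pair $(M,\rho)$ is a \emph{$\chi$-coalgebra} if it satisfies \eqref{C}, and $(N,\lambda)$ is a \emph{$\chi$-opcoalgebra} if it satisfies \eqref{O}:
\begin{align}
 S\varphi\circ\chi&=\bar\chi^r\circ\varphi,\tag{D1}\label{D1}\\
 \varphi\circ\chi&=\chi^r\circ T\varphi,\tag{D2}\label{D2}\\
 \varphi\circ\rho&=\rho^r\circ\varphi,\tag{C}\label{C}\\
 N\varphi\circ\lambda&=\lambda^r\circ N\varphi.\tag{O}\label{O}
\end{align}
\end{defn}

Since $\rho^2=S\rho\circ\chi\circ T\rho$ and $\lambda^2=\lambda\circ N\chi\circ\lambda$, these are exactly the eight usual axioms \cite[\S2.2.2, \S3.2.1]{Sl}. We assume them from now on.

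\subsection{The two resolutions}\label{bars}

The \emph{bar resolution} and the \emph{opbar resolution} of $M$ are the simplicial functors given in degree $n$ by
\[
 T^{n+1}M\ \text{ with }\ \varphi_i=T^i\varphi,
 \qquad\qquad
 S^{n+1}M\ \text{ with }\ \varphi_i=S^{n-i}\varphi,
\]
where $0\le i\le n$. In degree $0$ we let $d_0$ denote the augmentation $\varepsilon$ to $M$. Applying $N$ gives the simplicial functors $\rC_T(N,M)$ and $\rC_S^*(N,M)$. In degree $n$, define
\begin{align*}
 t_T&=\lambda\circ Nu\ \text{ on }NT^{n+1}M, &
 R&=N\rho^{n+1}\colon NT^{n+1}M\Rightarrow NS^{n+1}M,\\
 t_S&=NS^n\rho\circ w_n\ \text{ on }NS^{n+1}M, &
 L&=\lambda^{n+1}\colon NS^{n+1}M\Rightarrow NT^{n+1}M.
\end{align*}

\begin{rem}\label{mirror}
The definitions and proofs of this section are valid in any 2-category, with naturality read as the interchange law. We may therefore reverse the 1-cells, that is, read every word backwards. The hypotheses are preserved if we also exchange
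\[
 T\leftrightarrow S,\qquad M\leftrightarrow N,\qquad \rho\leftrightarrow\lambda,
\]
because this swaps \eqref{D1} with \eqref{D2} and \eqref{C} with \eqref{O}. It also swaps $u$ with $w_n$, $\rho^k$ with $\lambda^k$, $\rC_T(N,M)$ with $\rC_S^*(N,M)$, $t_T$ with $t_S$, and $R$ with $L$. So every statement proved below has a valid \emph{mirror image}.
\end{rem}

\subsection{Two lemmata}\label{lemmata}

The first lemma uses only naturality.

\begin{lem}\label{exchange}
On $T^{n+1}M$, for $0\le k\le n$, we have
\begin{equation}\label{shift}
 \chi^k\circ Tu^k=u^k,
\end{equation}
and the exchange square
\begin{equation}\label{square}
\begin{gathered}
\xymatrix@C=4em{
 NT^{n+1}M\ar[r]^-{t_T}\ar[d]_-{Nu^{k+1}} & NT^{n+1}M\ar[d]^-{Nu^k}\\
 NS^{k+1}T^{n-k}M\ar[r]_-{w_k} & NS^kT^{n-k+1}M
}
\end{gathered}
\end{equation}
commutes. Consequently,
\begin{equation}\label{power}
 \lambda^k\circ Nu^k=t_T^k\qquad(0\le k\le n+1).
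\end{equation}
\end{lem}

\begin{proof}
Equation \eqref{shift} is trivial for $k=0$. By naturality of $\chi$, induction on $k$ and \eqref{rec},
\[
 \chi^{k+1}\circ Tu^{k+1}
 =S\chi^k\circ\chi\circ TSu^k\circ Tu
 =S(\chi^k\circ Tu^k)\circ\chi\circ Tu
 =u^{k+1}.
\]
By naturality of $\lambda$ and \eqref{shift},
\[
 w_k\circ Nu^{k+1}
 =N\chi^k\circ\lambda\circ NSu^k\circ Nu
 =N(\chi^k\circ Tu^k)\circ\lambda\circ Nu
 =Nu^k\circ t_T .
\]
Composing this with $\lambda^k$ gives $\lambda^{k+1}\circ Nu^{k+1}=\lambda^k\circ Nu^k\circ t_T$, and \eqref{power} follows.
\end{proof}

The second says that $u$ already satisfies relations of the shape \eqref{dup}.

\begin{lem}\label{pass}
On $T^{n+1}M$ we have
\[
 S\varphi_i\circ u=u\circ\varphi_i\quad(0\le i<n),
 \qquad
 \varphi\circ u=u^r\circ\varphi_n .
\]
\end{lem}

\begin{proof}
For $n=0$ this is \eqref{C}. For $n>0$, substitute $u=\chi\circ Tu$ and use induction on $n$:
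\begin{align*}
 S\varphi_0\circ u&=\bar\chi^r\circ\varphi\circ Tu
   =\bar\chi^r\circ T^ru\circ\varphi=u\circ\varphi_0,\\
 S\varphi_i\circ u&=\chi\circ T(S\varphi_{i-1}\circ u)
   =\chi\circ Tu\circ T\varphi_{i-1}=u\circ\varphi_i\qquad(0<i<n),\\
 \varphi\circ u&=\chi^r\circ T(\varphi\circ u)
   =\chi^r\circ Tu^r\circ T\varphi_{n-1}=u^r\circ\varphi_n .
\end{align*}
The three lines begin with \eqref{D1}, naturality of $\chi$, and \eqref{D2} respectively. The first two end with \eqref{rec}, and the third with \eqref{shift}.
\end{proof}

\subsection{Dupliciality and cyclicity}\label{cyclicity}

\begin{thm}[B\"ohm--\c Stefan; Kowalzig--Kr\"ahmer--Slevin]\label{mainthm}
Let $\chi\colon TS\Rightarrow ST$ be a distributive law of comonads, $(M,\rho)$ a $\chi$-coalgebra and $(N,\lambda)$ a $\chi$-opcoalgebra. Then:
\begin{enumerate}
\item The operators $t_T$ and $t_S$ make $\rC_T(N,M)$ and $\rC_S^*(N,M)$ duplicial.
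\item The maps $R$ and $L$ are morphisms of duplicial functors.
\item In degree $n$ we have $L\circ R=t_T^{n+1}$ and $R\circ L=t_S^{n+1}$. Hence $\rC_T(N,M)$ is cyclic if and only if $L\circ R=1$, and $\rC_S^*(N,M)$ is cyclic if and only if $R\circ L=1$.
\end{enumerate}
\end{thm}

\begin{proof}
By Remark~\ref{mirror}, it is enough to treat $t_T$, $R$ and $L\circ R$.

(1) Naturality of $\lambda$ and Lemma~\ref{pass} give, for $i<n$,
\[
 N\varphi_{i+1}\circ t_T=\lambda\circ N(S\varphi_i\circ u)=t_T\circ N\varphi_i .
\]
Axiom \eqref{O}, Lemma~\ref{pass} and \eqref{power} give
\[
 N\varphi_0\circ t_T=\lambda^r\circ N(\varphi\circ u)
 =\lambda^r\circ Nu^r\circ N\varphi_n=t_T^r\circ N\varphi_n .
\]

(2) On $S^{n+1}M$, the operator $\varphi_n$ is $\varphi$, and the operator $\varphi_i$ with $i<n$ is $S\varphi_i$. Write $\rho^{n+1}=S\rho^n\circ u$. Using naturality of $\varphi$ in the first line, induction on $n$ in the second, and Lemma~\ref{pass} in both, we get
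\begin{align*}
 \varphi_n\circ\rho^{n+1}&=S^r\rho^n\circ\varphi\circ u
   =S^r\rho^n\circ u^r\circ\varphi_n=\rho^{n+r}\circ\varphi_n,\\
 \varphi_i\circ\rho^{n+1}&=S\rho^{n+r-1}\circ S\varphi_i\circ u
   =S\rho^{n+r-1}\circ u\circ\varphi_i=\rho^{n+r}\circ\varphi_i\qquad(i<n).
\end{align*}
So $R$ is simplicial. The square \eqref{square} with $k=n$ gives
\[
 t_S\circ R=NS^n\rho\circ w_n\circ Nu^{n+1}=NS^n\rho\circ Nu^n\circ t_T=R\circ t_T .
\]

(3) This is \eqref{power} with $k=n+1$.
\end{proof}

\begin{rem}
The maps $t_T$, $t_S$ and $R$ are defined exactly as in \cite{Sl}. The map $L$ is written differently there, but it is the same map. Indeed, \eqref{shift} gives $\rho^{n+1}=S^n\rho\circ\chi^n\circ T\rho^n$. The mirror image of this is $\lambda^{n+1}=\lambda\circ N\bar\chi^n\circ\lambda^n$, which unwinds to the composite $\lambda_{0,n}\cdots\lambda_{n,n}$ of \cite[\S4.3.3]{Sl}.
\end{rem}

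\section{Nerves of categories}\label{nerves}

This section is independent of Section~\ref{main}. We relate initial objects of slices to duplicial structures in Section~\ref{slices}, and to groupoids in Section~\ref{groupoids}.

Theorem~\ref{nervethm}, its corollary and the identities \eqref{coref} come from \cite{GLS,Sl}. The use of slices is close to the description of d\'ecalage coalgebras by local terminal objects in \cite{GKW}. The passage from slices to groupoids belongs to the circle of ideas around Lamarche's polycolimits \cite{La} and Taylor's stable functors \cite{Ta}, and no novelty is claimed for it.

\subsection{Initial objects of slices}\label{slices}

Let $\cC$ be a small category. An $n$-simplex of its nerve is a chain $A_0\to\dots\to A_n$. The face $d_i$ omits $A_i$, and the degeneracy $s_i$ repeats it.

\begin{prop}\label{initial}
The nerve of $\cC$ admits a duplicial structure if and only if every slice $\cC/A$ has an initial object.
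\end{prop}

\begin{proof}
Let $t$ be a duplicial structure. By \eqref{dup}, it sends $f\colon B\to A$ to a morphism $tf\colon tA\to B$. Put $e_A=t(1_A)$. For $g\colon C\to B$, the image under $t$ of the 2-simplex $C\to B\to A$ has faces $d_0,d_1,d_2$ equal to $g$, $tf$, $t(f\circ g)$. This and the relation $t^2s_0=s_0t$ in degree $0$ give
\begin{equation}\label{coref}
 g\circ t(f\circ g)=tf,\qquad t(e_A)=1_{tA}.
\end{equation}
The first identity, applied to the composite $1_A\circ f$, says that $f\circ tf=e_A$. If also $f\circ g=e_A$, then $g=g\circ t(e_A)=tf$. Hence $e_A$ is initial in $\cC/A$.

Conversely, choose an initial object $e_A\colon tA\to A$ in each slice. View a simplex $x=(A_0\to\dots\to A_n)$ as a chain in $\cC/A_n$, put the initial object in front, and drop the last vertex:
\[
 tx=(tA_n\to A_0\to\dots\to A_{n-1}).
\]
Plainly $d_0t=d_n$. For $i<n$, the operator $\varphi_i$ leaves the last vertex in place. So $\varphi_{i+1}tx$ and $t\varphi_ix$ come from chains in $\cC/A_n$ that start at the initial object and agree from the next vertex on, and they are therefore equal. Likewise, $t^2s_nx$ and $s_0tx$ both come from the chain defining $tx$ with a second copy of the initial object put in front.
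\end{proof}

\subsection{Coreflective groupoids}\label{groupoids}

\begin{thm}[Garner--Lack--Slevin]\label{nervethm}
The nerve of $\cC$ admits a duplicial structure if and only if there is a left adjoint functor $I\colon\cG\to\cC$ with $\cG$ a groupoid. In that case $\cG$ can be taken to be a full coreflective subcategory.
\end{thm}

\begin{proof}
We apply Proposition~\ref{initial}. Let $I\dashv P$, with counit $\varepsilon$, and let $f\colon B\to A$. Morphisms $g\colon IPA\to B$ with $f\circ g=\varepsilon_A$ correspond to morphisms $h\colon PA\to PB$ with $Pf\circ h=1$. There is exactly one such $h$, since $Pf$ is invertible. So $\varepsilon_A$ is initial in $\cC/A$.

Conversely, suppose each slice has an initial object $e_A\colon tA\to A$. Let $\cG$ be the full subcategory of those $G$ for which $1_G$ is initial in $\cC/G$. For any $x\colon G\to A$, the category $\cC/G$ is the slice of $\cC/A$ over $x$, so the unique map $e_A\to x$ is its initial object. Thus $G\in\cG$ if and only if this map is invertible, that is,
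\[
 G\in\cG\iff x\text{ is initial in }\cC/A .
\]
In particular $tA\in\cG$, and every morphism from an object of $\cG$ to $A$ factors uniquely through $e_A$. Hence $\cG$ is coreflective. Finally, a morphism $x\colon G\to G'$ in $\cG$ is a map $x\to1_{G'}$ between initial objects of $\cC/G'$, so it is invertible.
\end{proof}

\begin{cor}
The nerve of $\cC$ admits a cyclic structure if and only if $\cC$ is a groupoid.
\end{cor}

\begin{proof}
For a cyclic structure, $A=tA\in\cG$ for every $A$, so $\cC=\cG$. If $\cC$ is a groupoid, take $e_A=1_A$. An $n$-simplex then closes up uniquely to a cycle of $n+1$ morphisms whose composite is an identity, and $t$ rotates this cycle by one step.
\end{proof}

\section{A remaining question}

Duplicial structures on nerves of bicategories are also described in \cite{GLS}. They are not treated here.

\begin{ques}
Can that description be derived, as in Proposition~\ref{initial}, from a notion of initial object in lax slices?
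\end{ques}

\end{document}
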